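\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,a4wide}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cfsa}{\mathscr{CF}^{sa}}
\newcommand{\iCLM}{\mu^{\scriptscriptstyle\mathrm{CLM}}}
\newcommand{\ispec}{i_{\mathrm{spec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the index theorem\\ for heteroclinic orbits of Hamiltonian systems}
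\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The index theorem of Hu and Portaluri computes the spectral flow along a family of heteroclinic, homoclinic or halfclinic orbits in terms of Maslov indices. We prove it by counting eigenvalues directly. In a chart of the Lagrangian Grassmannian, the stable and unstable spaces differ by a symmetric matrix. Gluing stable to unstable solutions and integrating by parts once, we show that the small eigenvalues of this matrix have the same signs as those of the differential operator. The proof uses no crossing forms, no homotopy of operators and no earlier spectral flow formula. It allows continuous families, degenerate endpoints and moving boundary conditions, and it also applies to bounded intervals.
\end{abstract}

\tableofcontents

\section*{Introduction}

Orbits asymptotic to hyperbolic equilibria describe solitary waves, as well as collision and parabolic motions in Celestial Mechanics. A one-parameter family of such orbits carries two kinds of invariants. One is the \emph{spectral flow} of the linearised operators $A_\lambda$, the net number of eigenvalues that cross zero. The other is the \emph{Maslov index}, a signed count of the intersections of the stable and unstable spaces. Hu and Portaluri \cite[Theorem 1]{HP17} related the two for heteroclinic, homoclinic and halfclinic orbits, following work on homoclinics by Chen and Hu \cite{CH07}, Pejsachowicz \cite{Pej08} and Waterstraat \cite{Wat15}. The difficulty of their theorem lies in the identity
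\begin{equation}\tag{$*$}\label{eq:star}
-\spfl(A_\lambda;\lambda\in[0,1])=\iCLM\big(E^s_\lambda(0),E^u_\lambda(0);\lambda\in[0,1]\big)
\end{equation}
and in its half-line versions.

We know of three routes to \eqref{eq:star}. The first \cite{Wat15}, for smooth families with invertible endpoints, perturbs the path until its crossings are regular and compares crossing forms. The second \cite{HP17} passes to a bounded interval, deforms the operator to $-J\,d/dt$, and invokes the spectral flow theorem of Cappell, Lee and Miller \cite{CLM94}. That theorem was given an elementary axiomatic proof in \cite{IJW19}, and the route was extended to Hilbert spaces in \cite{Wat21}. The third, and the shortest, is the method by which Booss-Bavnbek and Zhu \cite{BZ05}, building on \cite{BF98}, prove a general formula for selfadjoint extensions. Hu, Portaluri and Wu \cite{HPW26} have recently carried it over to varying minimal domains; see also \cite{How20} for related eigenvalue counts on the line. One introduces a second parameter through $A_\lambda+s$, differentiates the Cauchy data in $s$, shows that the resulting crossing form is definite, and applies the crossing formula for the Maslov index. Homotopy invariance of both invariants on small rectangles in the $(\lambda,s)$-plane then gives the result.

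The proof below needs none of these steps. Locally in $\lambda$, the right-hand side of \eqref{eq:star} is the change in the Morse index of a symmetric $n\times n$ matrix $M_\lambda$. To each vector $\xi$ we attach an explicit function $u$, made of a stable solution, an unstable solution and a piecewise linear correction, such that
\[
\ip{A_\lambda u}{u}=\ip{M_\lambda\xi}{\xi}+O(|M_\lambda\xi|^2),\qquad \|A_\lambda u\|^2=O(|M_\lambda\xi|^2).
\]
By the spectral theorem, $A_\lambda$ has at least as many small eigenvalues of each sign as $M_\lambda$. The total numbers agree, so equality holds, and \eqref{eq:star} follows from the definition of the spectral flow. Nothing is differentiated with respect to a parameter and no operator is deformed.

The ingredients are classical. Broken solutions go back to Morse's index theorem (see \cite{Mil63}), and spliced solutions approximate low eigenmodes in \cite{CLM96}. Detecting spectrum in $(0,a)$ through the sign of $\|Au\|^2-a\ip{Au}{u}$ is the principle behind the eigenvalue bounds of Temple, Kato and Lehmann; see \cite{Kat49,ZM95}. The chart formula for the Maslov index is the localisation property of Robbin and Salamon \cite{RS93}. The final passage from \eqref{eq:star} to the index theorem is that of \cite{HP17}. What is new, to our knowledge, is the proof of \eqref{eq:star} in Lemma~\ref{lem:compare} and Proposition~\ref{prop:main}.

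Section~\ref{sec:results} states the results. Section~\ref{sec:recall} fixes the conventions for the two invariants, and Section~\ref{sec:proof} contains the proofs.

\section{The setting and the main results}\label{sec:results}

\subsection{The index theorem for unbounded orbits}

On $\R^{2n}$ let $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and $\omega(x,y)=\ip{Jx}{y}$, and let $\Lambda(n)$ be the Lagrangian Grassmannian. For $\lambda\in[0,1]$, let $w_\lambda$ solve $w'=J\nabla H_\lambda(t,w)$ on an interval $\mathcal I$ and tend to a hyperbolic restpoint at each infinite end of $\mathcal I$. The orbit is \emph{heteroclinic} or \emph{homoclinic} if $\mathcal I=\R$. It is \emph{future} or \emph{past halfclinic} if $\mathcal I$ is $\R_+=[0,+\infty)$ or $\R_-=(-\infty,0]$, respectively, and $w_\lambda(0)\in L_\lambda$ for a given continuous path $L$ in $\Lambda(n)$. With $B_\lambda(t)=D^2H_\lambda(t,w_\lambda(t))$, the linearised system is
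\begin{equation}\label{eq:lin}
z'=JB_\lambda(t)z,\qquad t\in\mathcal I.
\end{equation}
Only $B$ and $L$ matter from now on, and $B$ may be any continuous family of symmetric matrices on $[0,1]\times\mathcal I$ that satisfies the hypothesis of \cite{HP17}:
\begin{itemize}
\item[\bf(H1)] At each infinite end of $\mathcal I$, $B_\lambda(t)$ converges uniformly in $\lambda$ to a limit $B_\lambda(\pm\infty)$, and $JB_\lambda(\pm\infty)$ has no eigenvalue on $i\R$.
\end{itemize}
The \emph{stable space} $E^s_\lambda(\tau)$ consists of the values $z(\tau)$ of the solutions of \eqref{eq:lin} that tend to $0$ at $+\infty$. The \emph{unstable space} $E^u_\lambda(\tau)$ is defined likewise with $-\infty$. We write $E^s_\lambda(+\infty)$ and $E^u_\lambda(-\infty)$ for the corresponding spaces of the autonomous systems with coefficients $B_\lambda(+\infty)$ and $B_\lambda(-\infty)$.

Put $F_\lambda=-J\frac{d}{dt}-B_\lambda(t)$. The following table defines a realisation $A_\lambda$ of $F_\lambda$ in $L^2(\mathcal I;\R^{2n})$, and a pair of subspaces for each $\tau\in[0,+\infty]$.
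\begin{center}
\begin{tabular}{llll}
\toprule
case & domain $\mathscr D(A_\lambda)$ & $X_\lambda(\tau)$ & $Y_\lambda(\tau)$\\
\midrule
heteroclinic or homoclinic & $W^{1,2}(\R)$ & $E^s_\lambda(\tau)$ & $E^u_\lambda(-\tau)$\\
future halfclinic & $\{u\in W^{1,2}(\R_+): u(0)\in L_\lambda\}$ & $E^s_\lambda(\tau)$ & $L_\lambda$\\
past halfclinic & $\{u\in W^{1,2}(\R_-): u(0)\in L_\lambda\}$ & $L_\lambda$ & $E^u_\lambda(-\tau)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{defn}[\cite{HP17}]\label{def:indices}
The \emph{geometrical index} and the \emph{spectral index} are
\[
\iota(w_\lambda)=-\iCLM\big(X_\lambda(\tau),Y_\lambda(\tau);\tau\in[0,+\infty]\big),\qquad
\ispec(w_\lambda;\lambda\in[0,1])=-\spfl(A_\lambda;\lambda\in[0,1]).
\]
\end{defn}

Hu and Portaluri write $\tau\in[0,+\infty)$. As in their proof, which takes place on $[0,+\infty]\times[0,1]$, the path is completed by its limit. Lemma~\ref{lem:setup} shows that both indices are defined.

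\begin{mainthm}[Hu--Portaluri]\label{thm:main}
If {\rm(H1)} holds, then in each of the three cases
\[
\ispec(w_\lambda;\lambda\in[0,1])=\iota(w_1)-\iota(w_0)+\iCLM\big(X_\lambda(+\infty),Y_\lambda(+\infty);\lambda\in[0,1]\big).
\]
\end{mainthm}

The last pair is $(E^s_\lambda(+\infty),E^u_\lambda(-\infty))$, $(E^s_\lambda(+\infty),L_\lambda)$ or $(L_\lambda,E^u_\lambda(-\infty))$, so these are the three formulas of \cite[Theorem 1]{HP17}. No transversality is assumed, either at $\lambda=0,1$ or at infinity.

\begin{maincor}[\cite{CH07,HP17}]\label{cor:rel}
Let $w$ be a homoclinic or halfclinic orbit whose coefficient $B(t)$ tends to the same matrix $B_*$ at each infinite end, with $JB_*$ hyperbolic. Then $\iota(w)$ equals the relative Morse index
\[
-\spfl\Big(-J\tfrac{d}{dt}-B_*-\lambda(B-B_*);\lambda\in[0,1]\Big).
\]
\end{maincor}

\subsection{The index theorem for bounded orbits}

After an affine change of time, a compact interval becomes $\mathcal I=[0,1]$. Let $B$ be continuous, let $L,K$ be continuous paths in $\Lambda(n)$, and let $A_\lambda$ be $F_\lambda$ on the domain
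\[
\{u\in W^{1,2}([0,1]): u(0)\in L_\lambda,\ u(1)\in K_\lambda\}.
\]
Here and below, $\gamma_\lambda$ is the fundamental solution of \eqref{eq:lin} with $\gamma_\lambda(0)=I$. We use the classical geometrical index $\iota_b(w_\lambda)=\iCLM(K_\lambda,\gamma_\lambda(t)L_\lambda;t\in[0,1])$.

\begin{mainthm}[cf.\ \cite{HP17,IJW19}]\label{thm:bounded}
On a bounded interval,
\[
-\spfl(A_\lambda;\lambda\in[0,1])=\iota_b(w_1)-\iota_b(w_0)+\iCLM(K_\lambda,L_\lambda;\lambda\in[0,1]).
\]
\end{mainthm}

\begin{rem}
For $B=0$ this is the theorem of Cappell, Lee and Miller on which the proof in \cite{HP17} rests. Here it is a by-product and is not used for Theorem~\ref{thm:main}.
\end{rem}

\section{Preliminaries on the Maslov index and the spectral flow}\label{sec:recall}

\subsection{The Maslov index in a chart}

The integer $\iCLM$ is defined on continuous paths of pairs of Lagrangian subspaces, and is characterised by the following properties \cite[Section 1]{CLM94}.
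\begin{itemize}
\item[\bf(M1)] It is additive under concatenation, and invariant under increasing reparametrisations and homotopies with fixed ends.
\item[\bf(M2)] It is additive under symplectic direct sums.
\item[\bf(M3)] It does not change when one path of symplectic maps is applied to both members of the pair.
\item[\bf(M4)] In $\R^2=\mathbb C$, the pair $(\R,e^{i\theta}\R)$ has index $0$ for $\theta\in[-\pi/4,0]$ and index $1$ for $\theta\in[0,\pi/4]$.
\end{itemize}

For $V\in\Lambda(n)$ and $P$ in the space $\Sym(V)$ of symmetric operators on $V$, put
\[
\Gr P=\{\xi+JP\xi:\xi\in V\}.
\]
This is the usual chart on the open set of Lagrangians transversal to $JV$. Any two Lagrangians lie in a common chart, since they have a common Lagrangian complement. The next lemma is the localisation property of \cite{RS93}, with the endpoint convention (M4). We write $n_-$ for the number of negative eigenvalues.

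\begin{lem}\label{lem:chart}
Let $P,R:[\lambda',\lambda'']\to\Sym(V)$ be continuous and let $M=P-R$. Then
\[
\iCLM(\Gr P_\lambda,\Gr R_\lambda;\lambda\in[\lambda',\lambda''])=n_-(M_{\lambda''})-n_-(M_{\lambda'}).
\]
\end{lem}

\begin{proof}
The symplectic shears $\xi+J\eta\mapsto\xi+J(\eta-P_\lambda\xi)$, where $\xi,\eta\in V$, turn the pair into $(V,\Gr(-M_\lambda))$. Since $\Sym(V)$ is convex, the index is $m(M_{\lambda''})-m(M_{\lambda'})$, where $m(M)$ is the index of $(V,\Gr(-sM))$, $s\in[0,1]$. An orthonormal eigenbasis of $M$ splits this last path into planar ones. In each plane a symplectic rescaling of the axes makes the eigenvalue $-1$, $0$ or $1$. By (M4) and (M1) these contribute $1$, $0$ and $0$, respectively. Hence $m=n_-$.
\end{proof}

\subsection{The spectral flow as an eigenvalue count}

Let $\cfsa(\mathcal H)$ be the space of selfadjoint Fredholm operators on a real Hilbert space $\mathcal H$, with the gap topology. For $\Omega\subset\R$, let $N_\Omega(A)$ be the rank of the spectral projection $\mathbf 1_\Omega(A)$. We need only the definition of the spectral flow \cite{Phi96,BLP05}, which is as follows.

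Let $A$ be a continuous path in $\cfsa(\mathcal H)$ and fix $\lambda_0$. For every sufficiently small $a>0$ there is a neighbourhood of $\lambda_0$ on which
\begin{equation}\label{eq:window}
\pm a\notin\sigma(A_\lambda),\qquad N_{[-a,a]}(A_\lambda)=\dim\ker A_{\lambda_0}.
\end{equation}
For an interval $[\lambda',\lambda'']$ in this neighbourhood,
\begin{equation}\label{eq:sf}
\spfl(A_\lambda;\lambda\in[\lambda',\lambda''])=N_{[0,a]}(A_{\lambda''})-N_{[0,a]}(A_{\lambda'}).
\end{equation}
In general one sums \eqref{eq:sf} over a fine partition, and the result is independent of the choices. For a path $M$ on a finite-dimensional space it equals $n_-(M_{\lambda'})-n_-(M_{\lambda''})$. Thus the Maslov index in Lemma~\ref{lem:chart} is $-\spfl(M)$.

\section{The spectral flow formula by gluing solutions}\label{sec:proof}

Integration by parts gives, for $f,g\in W^{1,2}(\R_\pm)$,
\begin{equation}\label{eq:green}
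\ip{F_\lambda f}{g}_{L^2(\R_\pm)}-\ip{f}{F_\lambda g}_{L^2(\R_\pm)}=\pm\,\omega\big(f(0),g(0)\big).
\end{equation}

We first check the standard facts that give Definition~\ref{def:indices} its meaning. For this we quote the existence of exponential dichotomies \cite[Lectures 2 and 4]{Cop78}. \emph{Let $S$ be a continuous matrix function on $\R_+$ with a hyperbolic limit $S(+\infty)$, and let $\gamma'=S\gamma$, $\gamma(0)=I$. There are $c,\alpha>0$ and a projection $\Pi$, whose rank is the number of eigenvalues of $S(+\infty)$ with negative real part, such that}
\[
|G(t,s)|\leq ce^{-\alpha|t-s|},\qquad\text{where}\quad
G(t,s)=\begin{cases}\gamma(t)\Pi\gamma(s)^{-1},&t\geq s\geq0,\\ -\gamma(t)(I-\Pi)\gamma(s)^{-1},&s>t\geq0.\end{cases}
\]

\begin{lem}\label{lem:setup}
Assume {\rm(H1)}.
\begin{itemize}
\item[\rm(a)] A solution of \eqref{eq:lin} on $\R_\pm$ tends to zero at infinity if and only if it lies in $W^{1,2}(\R_\pm)$.
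\item[\rm(b)] $X_\lambda(\tau)$ and $Y_\lambda(\tau)$ are Lagrangian and depend continuously on $(\tau,\lambda)\in[0,+\infty]\times[0,1]$.
\item[\rm(c)] $A$ is a continuous path in $\cfsa(L^2(\mathcal I;\R^{2n}))$.
\end{itemize}
\end{lem}

\begin{proof}
For (a) and (b), time reversal lets us work on $\R_+$. Apply the dichotomy to $S=JB_\lambda(\tau+\cdot)$, which is constant if $\tau=+\infty$. The solutions $\gamma(t)\Pi v=G(t,0)v$ decay exponentially. If $\gamma v$ is bounded, then $(I-\Pi)v=-G(0,s)\gamma(s)v\to0$ as $s\to+\infty$, so $v=\Pi v$. This proves (a) and shows that $E^s_\lambda(\tau)$ is the range of $\Pi$. Its dimension is $n$, because a Hamiltonian matrix is similar to minus its transpose. It is isotropic, because $\omega$ is constant along pairs of solutions.

The bounded operator $\Phi=-J\frac d{dt}-B_\lambda(\tau+\cdot):W^{1,2}(\R_+)\to L^2(\R_+)$ is onto: by Young's inequality, $f\mapsto\int_0^\infty G(\cdot,s)Jf(s)\,ds$ is a right inverse. By (H1), $\Phi$ is norm continuous in $(\tau,\lambda)\in[0,+\infty]\times[0,1]$. Hence so is the projection $I-\Phi^*(\Phi\Phi^*)^{-1}\Phi$ onto its kernel. Evaluation at $0$ maps this kernel isomorphically onto $E^s_\lambda(\tau)$, and (b) follows.

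For (c), $A_\lambda$ is symmetric by \eqref{eq:green}. If $g\in\mathscr D(A_\lambda^*)$, then $F_\lambda g\in L^2$ as a distribution, so $g\in W^{1,2}(\mathcal I)$. On a half-line, \eqref{eq:green} also gives $\omega(L_\lambda,g(0))=0$, that is, $g(0)\in L_\lambda$. Thus $A_\lambda$ is selfadjoint. It is Fredholm because its domain is closed and of finite codimension in $W^{1,2}(\R_+)$, $W^{1,2}(\R_-)$ or their direct sum, where $F_\lambda$ is onto with finite-dimensional kernel.

For continuity we argue as in \cite{IJW19}. Let $Q_\lambda$ be the orthogonal projection onto $L_\lambda$, and put
\[
\varphi(t)=\max\{1-|t|,0\}.
\]
Given $u\in\mathscr D(A_\lambda)$, set $\tilde u=u+\varphi\,(Q_\nu-Q_\lambda)u(0)$ on a half-line and $\tilde u=u$ on the line. Then $\tilde u\in\mathscr D(A_\nu)$. The graph norms are uniformly equivalent to the $W^{1,2}$ norm, so
\[
\|\tilde u-u\|+\|A_\nu\tilde u-A_\lambda u\|\leq \mathrm{const}\,\big(|Q_\nu-Q_\lambda|+\|B_\nu-B_\lambda\|_\infty\big)\big(\|u\|+\|A_\lambda u\|\big),
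\]
with no $Q$ term on the line. The same holds with $\lambda$ and $\nu$ exchanged, so the gap between the graphs tends to zero as $\nu\to\lambda$.
\end{proof}

The next two statements are the proof proper.

\begin{lem}[Comparison of small eigenvalues]\label{lem:compare}
Let $A$ and $M$ be continuous paths, on the same compact interval, in $\cfsa(\mathcal H)$ and in $\Sym(V)$, where $\dim V<\infty$. Suppose that $\dim\ker A_\lambda=\dim\ker M_\lambda$ for all $\lambda$. Suppose also that there are a constant $C>0$ and, for each $\lambda$, a linear map $V\ni\xi\mapsto u\in\mathscr D(A_\lambda)$ with
\begin{equation}\label{eq:test}
\|A_\lambda u\|^2+\big|\ip{A_\lambda u}{u}-\ip{M_\lambda\xi}{\xi}\big|\leq C|M_\lambda\xi|^2 .
\end{equation}
Then $\spfl(A)=\spfl(M)$.
\end{lem}

\begin{proof}
Fix $\lambda_0$. Choose $0<a\leq1$, then $0<b<a/C$, and then a neighbourhood of $\lambda_0$ on which \eqref{eq:window} holds for both $(A,a)$ and $(M,b)$. For $\lambda$ in this neighbourhood,
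\begin{equation}\label{eq:total}
N_{[-a,a]}(A_\lambda)=N_{[-b,b]}(M_\lambda).
\end{equation}
Let $\xi\neq0$ lie in the range of $\mathbf 1_{(0,b]}(M_\lambda)$. Then $0<|M_\lambda\xi|^2\leq b\ip{M_\lambda\xi}{\xi}$, and \eqref{eq:test} gives
\[
\|A_\lambda u\|^2-a\ip{A_\lambda u}{u}\leq C|M_\lambda\xi|^2-a\ip{M_\lambda\xi}{\xi}\leq(Cb-a)\ip{M_\lambda\xi}{\xi}<0 .
\]
Since $s^2-as\geq0$ for $s\notin(0,a]$, the spectral theorem forces $\mathbf 1_{(0,a]}(A_\lambda)u\neq0$. So the linear map $\xi\mapsto\mathbf 1_{(0,a]}(A_\lambda)u$ is injective on that range. This proves the first of the inequalities
\[
N_{(0,a]}(A_\lambda)\geq N_{(0,b]}(M_\lambda),\qquad N_{[-a,0)}(A_\lambda)\geq N_{[-b,0)}(M_\lambda),
\]
and the second follows on replacing $(A,M)$ by $(-A,-M)$. The kernels have equal dimension, so by \eqref{eq:total} both inequalities are equalities. Hence $N_{[0,a]}(A_\lambda)=N_{[0,b]}(M_\lambda)$. By \eqref{eq:sf} the two spectral flows agree on every interval in the neighbourhood. Summing over a fine partition proves the lemma.
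\end{proof}

\begin{prop}\label{prop:main}
If {\rm(H1)} holds, then in each of the three cases
\[
-\spfl(A_\lambda;\lambda\in[0,1])=\iCLM\big(X_\lambda(0),Y_\lambda(0);\lambda\in[0,1]\big).
\]
\end{prop}

\begin{proof}
Both sides are additive under subdivision, so we may assume that $X_\lambda(0)=\Gr P_\lambda$ and $Y_\lambda(0)=\Gr R_\lambda$ for continuous paths $P,R$ in a single chart $\Sym(V)$. Put $M=P-R$. By Lemma~\ref{lem:chart} the right-hand side is $-\spfl(M)$, so it suffices to check the hypotheses of Lemma~\ref{lem:compare}. By Lemma~\ref{lem:setup}(a), evaluation at $0$ gives
\[
\ker A_\lambda\cong X_\lambda(0)\cap Y_\lambda(0)\cong\ker M_\lambda .
\]

Now fix $\lambda$ and drop it from the notation. For $\xi\in V$ let $x=\xi+JP\xi\in X(0)$ and $y=\xi+JR\xi\in Y(0)$. Since $V\perp JV$,
\begin{equation}\label{eq:xy}
|x-y|=|M\xi|,\qquad \omega(y,x)=\ip{M\xi}{\xi}.
\end{equation}
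Define $u=z+r$ on one half-line by
\[
\begin{array}{lll}
z=\gamma x,\quad & r=\varphi\,(y-x)\quad&\text{on $\R_+$, if $\mathcal I=\R$ or $\mathcal I=\R_+$;}\\[2pt]
z=\gamma y, & r=\varphi\,(x-y)&\text{on $\R_-$, if $\mathcal I=\R_-$.}
\end{array}
\]
Thus $u(0)=y$ in the first line and $u(0)=x$ in the second. If $\mathcal I=\R$, extend $u$ continuously to $\R_-$ by the decaying solution $\gamma y$. In every case $u$ belongs to $\mathscr D(A)$ and depends linearly on $\xi$. Moreover $Au=Fr$ on the chosen half-line and $Au=0$ elsewhere.

Since $Fz=0$, formula \eqref{eq:green} shows that $\ip{Fr}{z}$ equals $\omega(y-x,x)$ in the first line and $-\omega(x-y,y)$ in the second. Both are $\omega(y,x)$, so by \eqref{eq:xy}
\[
\ip{Au}{u}=\ip{M\xi}{\xi}+\ip{Fr}{r}.
\]
Finally, $\|r\|\leq|M\xi|$ and $\|Au\|=\|Fr\|\leq\beta|M\xi|$, where $\beta=1+\sup_{\lambda,t}|B_\lambda(t)|$. Hence \eqref{eq:test} holds with $C=\beta^2+\beta$.
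\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:setup}(b) the pair $(X,Y)$ is continuous on the rectangle $[0,+\infty]\times[0,1]$. The side $\tau=0$ is homotopic with fixed ends to the path along the other three sides. By (M1) and Definition~\ref{def:indices},
\[
\iCLM\big(X_\lambda(0),Y_\lambda(0);\lambda\in[0,1]\big)=-\iota(w_0)+\iCLM\big(X_\lambda(+\infty),Y_\lambda(+\infty);\lambda\in[0,1]\big)+\iota(w_1).
\]
By Proposition~\ref{prop:main} the left-hand side is the spectral index.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:rel}]
Apply Theorem~\ref{thm:main} to $B_\lambda=B_*+\lambda(B-B_*)$, with $L$ constant in the halfclinic case. The pair $(X,Y)$ is constant on the sides $\lambda=0$ and $\tau=+\infty$, so only the term $\iota(w)$ remains.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bounded}]
On $W^{1,2}([0,1])$ the operator $F_\lambda$ is onto with kernel of dimension $2n$. So the proof of Lemma~\ref{lem:setup}(c) applies, with a boundary term and a correction at each end. Repeat the future halfclinic case of Proposition~\ref{prop:main} with $X_\lambda(0)=\gamma_\lambda(1)^{-1}K_\lambda$ and $Y_\lambda(0)=L_\lambda$. Since $r(1)=0$, we have $u(1)\in K_\lambda$, and no boundary term arises at $t=1$. Together with (M3) this gives
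\[
-\spfl(A_\lambda;\lambda\in[0,1])=\iCLM\big(K_\lambda,\gamma_\lambda(1)L_\lambda;\lambda\in[0,1]\big).
\]
Now apply (M1) to the pair $(K_\lambda,\gamma_\lambda(t)L_\lambda)$ on the square $(t,\lambda)\in[0,1]^2$.
\end{proof}

\end{document}
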